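\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{oss}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\be}{\mathbf e}
\newcommand{\dV}{\,\mathrm{dV}_h}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\crit}{crit}
\title{Sharp asymptotics for the law of the number of real critical points of a random Lefschetz pencil}
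\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We determine, up to a factor $1+o(1)$, the probability that a random real Lefschetz pencil of degree $d$ on a real projective manifold of dimension $n$ has exactly $k$ real critical points. The formula holds in a window around the mean whose width is proportional to the mean, and the number of points of each Morse index may be prescribed. We also expand all the cumulants in powers of $1/d$.

\section{Introduction}
The number of complex critical points of a Lefschetz pencil is fixed by topology. The number of real ones is not, and for a random pencil one may ask: \emph{what is the probability that it takes a given value?}

Ancona \cite{anc} proved that the mean of this number is asymptotic to a universal constant times $\Vol_h(\R X)d^{n/2}$. For random coverings of the line by a curve, he showed in \cite{anc2} that the number exceeds $t\sqrt d$ with probability $O(e^{-ct^2})$ when $t\geq\log d$.

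More is known for zeros and critical points of Gaussian fields. Variance asymptotics and central limit theorems for Kostlan systems are proved in \cite{lp,aadl}, and a central limit theorem for critical points sorted by index in \cite{add}. Ancona, Gass, Letendre and Stecconi \cite{agls} found the leading term of every cumulant and deduced concentration with any polynomial rate. In dimension one, there are exponential concentration bounds for stationary processes \cite{bdfz} and Berry--Esseen bounds for Weyl polynomials \cite{wll}. These results do not give asymptotics for the probability of a single value. They also do not cover pencils, whose critical points solve the non-Gaussian equation $\alpha\nabla\beta-\beta\nabla\alpha=0$.

We show that the saddle point formula, classical for sums of independent lattice variables \cite{ric}, holds for pencils in every dimension, up to deviations of the order of the mean.

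\subsection*{Statements of the results}
Throughout, $X$ is a connected smooth real projective manifold of dimension $n\geq1$ with $\R X\neq\emptyset$, and $(\cL,h)$ is a real Hermitian line bundle of positive curvature $\omega$. We write $\mathrm{dV}_h$ for the volume induced on $\R X$ by $\omega(\cdot,i\cdot)$. As in \cite{anc}, the sections $\alpha,\beta\in\R H^0(X;\cL^d)$ are independent and Gaussian for the $L^2$ product, and $u_{\alpha\beta}=[\alpha:\beta]$. Set
$$\cN=\#\R\crit(u_{\alpha\beta}),\qquad K_d(a)=\log\E[e^{a\cN}].$$
Let $e_\R(n)$ be the mean of $|\det A|$ for a real symmetric $n\times n$ matrix $A$ with density proportional to $e^{-\tr A^2/2}$.

\begin{theo}\label{num}
\begin{enumerate}
\item Every cumulant of $\cN$ has a complete asymptotic expansion
$$K_d^{(p)}(0)\sim d^{n/2}\big(\gamma_p\Vol_h(\R X)+c_{p,1}d^{-1}+c_{p,2}d^{-2}+\cdots\big).$$
The number $\gamma_p$ depends only on $p$ and $n$. We have $\gamma_1=e_\R(n)$ and $\gamma_2>0$.
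\item There are $a_0,c>0$ such that, for large $d$, each derivative of $d^{-n/2}K_d$ is bounded on $[-a_0,a_0]$ uniformly in $d$, and $K_d''\geq cd^{n/2}$ there. Let $k$ be an integer with the parity of $\#\crit(u_{\alpha\beta})$ such that $|k-\E\cN|\leq cd^{n/2}$. Then $K_d'(a)=k$ for a unique $a\in[-a_0,a_0]$, and for every $\varepsilon>0$, uniformly in $k$,
$$\PP(\cN=k)=\frac{2\,e^{K_d(a)-ak}}{\sqrt{2\pi K_d''(a)}}\big(1+O(d^{-n/4+\varepsilon})\big).$$
\end{enumerate}
\end{theo}

The value of $\gamma_1$ corrects the constant stated in the arXiv version of \cite{anc}; see Remark \ref{const}. The constant $c$ is small, and we make no claim about larger deviations.

By (2), the quantity $d^{-n/2}(K_d(a)-ak)$ is a function of $y=d^{-n/2}(k-\E\cN)$ with bounded derivatives. For $|y|\leq d^{-\varepsilon}$ it can therefore be replaced by a Taylor polynomial, which is determined by finitely many of the cumulants in (1). The simplest case is the following.

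\begin{cor}\label{gauss}
Uniformly for $k$ of the right parity with $|k-\E\cN|=o(d^{n/3})$,
$$\PP(\cN=k)\sim\frac{2}{\sqrt{2\pi\Var\cN}}\exp\Big(-\frac{(k-\E\cN)^2}{2\Var\cN}\Big).$$
\end{cor}

We deduce Theorem \ref{num} from two statements which keep track of positions and indices. Orient $\R\PP^1$ by the coordinate $\beta/\alpha$, so that each real critical point has a Morse index. Let $\be_0,\dots,\be_n$ be the standard basis of $\R^{n+1}$, and put
$$\nu=\sum_{x\in\R\crit(u_{\alpha\beta})}\be_{\ind x}\,\delta_x,\qquad N=\nu(\R X)\in\Z^{n+1}.$$
Define the lattice $\Lambda\subset\Z^{n+1}$ by the condition $\sum(-1)^jk_j=0$ if $n$ is odd, and $\sum k_j\in2\Z$ if $n$ is even. Almost surely $N$ lies in one coset $\Lambda_d$ of $\Lambda$ (Section \ref{not}).

\begin{theo}\label{cum}
For each $p\geq1$ there is a homogeneous polynomial $\Gamma_p$ of degree $p$ on $\R^{n+1}$, depending only on $p$ and $n$, with the following property. For every smooth $\varphi:\R X\to\R^{n+1}$, the $p$-th cumulant of $\langle\nu,\varphi\rangle$ has a complete expansion
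$$d^{n/2}\Big(\int_{\R X}\Gamma_p(\varphi)\dV+c_{p,1}(\varphi)d^{-1}+c_{p,2}(\varphi)d^{-2}+\cdots\Big).$$
Moreover $\Gamma_1(1,\dots,1)=e_\R(n)$, and $\Gamma_2(v)>0$ unless $v$ is orthogonal to $\Lambda$.
\end{theo}

In particular, $d^{-n/4}\langle\nu-\E\nu,\varphi\rangle$ converges in law to a centered Gaussian of variance $\int\Gamma_2(\varphi)\dV$.

\begin{theo}\label{loc}
Let $\ell:\R^{n+1}\to\R^q$ be linear with $\ell(\Lambda)=\Z^q$. Put $Z=\ell(N)$ and $K(a)=\log\E[e^{a\cdot Z}]$. There are $a_0,c>0$ such that, for large $d$ and $|a|\leq a_0$, each derivative of $K$ is $O(d^{n/2})$ and $\nabla^2K\geq cd^{n/2}$. If $k\in\ell(\Lambda_d)$ and $|k-\E Z|\leq cd^{n/2}$, then $\nabla K(a)=k$ for a unique $|a|\leq a_0$, and for every $\varepsilon>0$, uniformly in $k$,
$$\PP(Z=k)=\frac{e^{K(a)-a\cdot k}}{\sqrt{\det(2\pi\nabla^2K(a))}}\big(1+O(d^{-n/4+\varepsilon})\big).$$
\end{theo}

Taking $\ell$ injective on $\Lambda$ gives the joint law of the numbers of critical points of all indices.

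\subsubsection*{Organisation of the paper}
Section 2 contains the Bergman kernel estimates and two stability lemmas in the spirit of Nazarov and Sodin \cite{ns}. The cumulants are expanded in Sections \ref{seccum} and \ref{secconst}. Theorem \ref{loc} is a local limit theorem for the measure tilted by $e^{a\cdot Z}$, and the main difficulty is that a nearly degenerate critical point feels the randomness far away. Section \ref{seccreate} shows how to create critical points, and Section \ref{secdeg} bounds the number of nearly degenerate ones. In Sections \ref{secscale} and \ref{secmix} we prove that the tilted measure is mixing. Section \ref{secend} concludes by Fourier inversion.

\section{Definitions and main tools}
\subsection{Notations}\label{not}
Put $M=\R X$, $V=d^{n/2}$ and $\hbar=d^{-1/2}$. The form $\omega$ represents $c_1(\cL)$. Distances, denoted by $\delta(x,y)$, and norms of derivatives refer to the rescaled metric $\pi d\,\omega(\cdot,i\cdot)$. The $L^2$ products use the measure $\mathrm dv=d^n\omega^n/n!$, and $s=(\alpha,\beta)$ is a standard Gaussian vector of $\R H^0(X;\cL^d)^2$. These normalizations do not affect the law of the pencil. The degree $d$ is always large. The positive constants $c,C,A$ may change from line to line and do not depend on $d$ or on base points. We write $O(d^{-\infty})$ for a quantity which is $O(d^{-A})$ for every $A$.

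Almost every pair defines a Lefschetz pencil, whose number of complex critical points is deterministic and $O(d^n)$ \cite[Section 2]{anc}. From now on, \emph{critical point} means nondegenerate real critical point outside the base locus. Thus $\nu$ is defined for every pair. Since such points survive perturbation, there are always at most $Cd^n$ of them.

Non-real critical points come in conjugate pairs, which fixes the parity of $\cN$. If $n$ is odd, the pencil is a circle-valued Morse function on the real blow-up of $M$ along the base locus. This closed manifold has Euler characteristic zero, so $\sum(-1)^jN_j=0$. In both cases $N$ lies in a fixed coset $\Lambda_d$. The lattice $\Lambda$ is spanned by the vectors
\begin{equation}\label{gen}
\be_j+\be_{j+1}\quad(0\leq j<n),\qquad \be_0+\be_n.
\end{equation}

Fix an ordered maximal $\frac14$-separated set $I\subset M$, whose elements we call \emph{sites}. Its cardinality is comparable to $V$. A ball of radius $r$ in $M$ contains at most $C(1+r/r')^n$ points which are $r'$-separated. Let $(\chi_i)_{i\in I}$ be a uniformly Lipschitz partition of unity on $M$, with $\chi_i$ supported within distance $\frac12$ of $i$.

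\subsection{The Bergman kernel}
The Bergman kernel $\Pi_d$ of $\cL^d$ satisfies \cite{mm}
\begin{equation}\label{decay}
|\Pi_d(x,y)|\leq Ce^{-c\delta(x,y)}.
\end{equation}
For $x\in M$, choose a real holomorphic chart $\tau_x$ centered at $x$ and a real holomorphic frame of $\cL$ with potential $\pi|z|^2+O(|z|^3)$. We make these choices piecewise smoothly in $x$, with uniform bounds. Let $F_x(z)=(f(z),g(z))$ be the pair $s$, read in this frame at the point $\tau_x(\hbar z/\sqrt\pi)$. The functions $f$ and $g$ are independent and have the same law. For every $J$ and $|z|,|w|\leq(\log d)^4$,
\begin{equation}\label{berg}
\E f(z)\overline{f(w)}=e^{z\cdot\bar w}\sum_{j<J}\hbar^jB_j(x;z,\bar w)+O\Big(\hbar^J(1+|z|+|w|)^{A}e^{(|z|^2+|w|^2)/2}\Big).
\end{equation}
Here $A=A(J)$, $B_0=1$, and $B_j$ is a polynomial of the parity of $j$ with coefficients bounded in $x$. This is the near-diagonal expansion of \cite[Theorem 3.1]{bbs}, with phase and amplitude expanded at $x$. In particular, jets of $F_x$ at finitely many distinct points have a nondegenerate limit covariance, because polynomials realize all such jets.

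\subsection{Local pairs}
A \emph{local pair} is a pair $F=(f,g)$ of bounded holomorphic functions on the ball $\{|z|<4\}\subset\C^n$ which are real on $\R^n$. Its supremum norm is $\|F\|$. For real $z$ and $\theta\in\R/2\pi\Z$, set
$$F_\theta=g\cos\theta-f\sin\theta,\qquad F^\theta=f\cos\theta+g\sin\theta,$$
$$G(z,\theta)=(F_\theta,\nabla F_\theta),\qquad D(z,\theta)=F^\theta\det\nabla^2F_\theta.$$
At a zero of $G$, its Jacobian is $\pm D$. The critical points $z$ of $[f:g]$ correspond to the pairs $(z,\theta),(z,\theta+\pi)$ of nondegenerate zeros of $G$, so $|D(z)|$ is well defined at such a point. At a critical point $x$ of $s$, we compute $|D|$ using $F_x$. Using $F_y$ with $\delta(x,y)\leq2$ changes it by a bounded factor.

Let $\zeta(t)=\min(1,\max(0,t-1))$. For $T\geq2$ and a Lipschitz function $\psi$ supported in the closed unit ball of $\R^n$, define the sums over critical points
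$$\nu_F(\psi)=\sum_z\psi(z)\be_{\ind z},\qquad \nu_F^T(\psi)=\zeta\Big(\frac T{\|F\|}\Big)\sum_z\zeta\big(T|D(z)|\big)\psi(z)\be_{\ind z}.$$
In the next two lemmas, $C$ may depend on the Lipschitz norm of $\psi$.

\begin{lemm}\label{det}
We have $|\nu^T_F(\psi)|\leq C(\log T)^n$ and $|\nu_F^T(\psi)-\nu_{F'}^T(\psi)|\leq CT^{A_0}\|F-F'\|$, where $A_0$ depends only on $n$.
\end{lemm}
\begin{proof}
Suppose $\|F\|\leq T$, and consider the zeros of $G$ with $|z|\leq2$ and $|D|\geq1/T$. At these zeros $\|(\mathrm dG)^{-1}\|\leq CT^{n+1}$, and the second derivatives of $G$ are $O(T)$ nearby. By the inverse function theorem the zeros are $cT^{-n-2}$-separated, and they persist as distinct nondegenerate zeros under perturbations of $G$ of $C^1$ norm at most $cT^{-2n-3}$. Replacing $F$ by its Taylor polynomial of degree $m=\lceil C\log T\rceil$ is such a perturbation. B\'ezout's theorem, applied to $f\nabla g-g\nabla f$, then bounds the number of these critical points by $(2m)^n$.

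Along the segment from $F$ to $F'$, the zeros which contribute to $\nu^T$ keep their index and move with speed at most $CT^{n+1}\|F-F'\|$. Differentiating each factor gives the second estimate.
\end{proof}

Suppose that $F$ is Gaussian, with any mean, and that its $2$-jet at $z$ has covariance at least $\varsigma^2\mathrm{Id}$. Then, for every $\theta$,
\begin{equation}\label{small}
\PP\big(|G(z,\theta)|\leq t,\ |D(z,\theta)|\leq t\big)\leq C\varsigma^{-n-2}\,t^{\,n+1+\frac1{n+1}}.
\end{equation}
Indeed, $G$ has density at most $C\varsigma^{-n-1}$. Given $G$, the vector $(F^\theta,\nabla^2F_\theta)$ is in law the sum of $c\varsigma\xi(1,\mathrm{Id})$, with $\xi$ standard normal, and of an independent vector. So $D$ is a monic polynomial of degree $n+1$ in $c\varsigma\xi$. Such a polynomial has modulus at most $t$ on a set of length at most $Ct^{1/(n+1)}$.

\begin{defi}
A Gaussian local pair, not necessarily centered, is \emph{regular} if $\E\|F\|^2\leq C$ and its $2$-jet at every real $|z|\leq2$ has covariance at least $c\,\mathrm{Id}$.
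\end{defi}
By (\ref{berg}), the pairs $F_x$ are regular, uniformly in $x$ and $d$.

\begin{lemm}\label{stab}
Let $F,F'$ be regular and $1\leq p<\infty$. With constants depending on $p$,
$$\|\nu_F(\psi)\|_{L^p}\leq C,\qquad\|\nu_F(\psi)-\nu_F^T(\psi)\|_{L^p}\leq CT^{-c},\qquad\|\nu_F(\psi)-\nu_{F'}(\psi)\|_{L^p}\leq C\big(\E\|F-F'\|^2\big)^c.$$
\end{lemm}
\begin{proof}
Let $t,b>0$ be small. Suppose that $\|F\|\leq t^{-b}$ and that $G$ has a zero with $|z|\leq1$ and $|D|\leq t$. Then $|G|,|D|\leq Ct^{1-(n+1)b}$ on a set of measure $ct^{n+1}$. By (\ref{small}) and Markov's inequality, this has probability at most $Ct^c$ if $b=b(n)$ is small. Also $\PP(\|F\|>t^{-b})\leq Ct^{2b}$.

Hence $\nu_F(\psi)=\nu^T_F(\psi)$ outside an event of probability $CT^{-c}$. By Lemma \ref{det}, $\PP(|\nu_F(\psi)|>t)\leq Ce^{-ct^{1/n}}$. This gives the first estimate, and H\"older's inequality gives the second. For the third, apply the second to $F$ and $F'$, with $T$ a small negative power of $\E\|F-F'\|^2$, and use Lemma \ref{det}.
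\end{proof}

\subsection{White noise}
Let $W$ be a Gaussian white noise on the real Hilbert space of pairs of $L^2$ sections of $\cL^d$ invariant under the real structure. We realize $s$ as $\sum_kW(\sigma_k)\sigma_k$, where $(\sigma_k)$ is an orthonormal basis of $\R H^0(X;\cL^d)^2$. Partition $X$ into the Voronoi cells $X_i$ of the sites, breaking ties by the order on $I$. The cells are invariant under the real structure, and the restrictions of $W$ to them are independent.

Let $O$ be the union of the cells of the sites within distance $r$ of $x\in M$. It contains the ball of radius $r/2-1$ around $x$. Let $F_x^{(r)}$ be the local pair at $x$ of $\sum_kW(1_O\sigma_k)\sigma_k$. This pair of sections differs from $s$ at a point $y$ by a vector of mean square $2\int_{X\setminus O}|\Pi_d(y,\cdot)|^2\mathrm dv$. By (\ref{decay}) and the mean value inequality,
\begin{equation}\label{range}
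\E\|F_x-F_x^{(r)}\|^2\leq Ce^{-4c_1r}
\end{equation}
for some fixed $0<c_1\leq\frac12$. In particular, $F_x^{(r)}$ is regular for large $r$.

\section{Proof of the main theorems}
\subsection{Expansion of the cumulants}\label{seccum}
We prove the expansion in Theorem \ref{cum}. Let $\kappa$ denote joint cumulants. Consider $p$ linear statistics of $\nu$ whose test functions are uniformly Lipschitz and supported within distance $\frac12$ of points $x_1,\dots,x_p$. If these points have diameter $t$, they split into two groups at distance at least $t/p$. By (\ref{range}) and Lemma \ref{stab}, the two groups of statistics are $Ce^{-ct}$-close in $L^p$ to independent groups. So their joint cumulant is $O(e^{-ct})$.

Fix a smooth $\chi\geq0$ with $\chi(0)>0$ which vanishes beyond $\frac14$, and put
$$w_x(y)=\frac{\chi(\delta(x,y)^2)}{V\int_M\chi(\delta(\cdot,y)^2)\dV}.$$
Since $V\int w_x\dV(x)=1$, the $p$-th cumulant of $\langle\nu,\varphi\rangle$ divided by $V$ equals
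$$\Phi(\hbar)=\int_M\kappa\big(\langle\nu,w_x\varphi\rangle,\langle\nu,\varphi\rangle,\dots,\langle\nu,\varphi\rangle\big)\dV(x).$$
Let $r\leq(\log d)^2$ be a large integer, and work in the coordinate $z$ of $F_x$. We make two changes, each at a cost $O(e^{-cr})$.

First, we multiply the last $p-1$ test functions by the cutoff $\zeta(r/|z|)$. The cost is bounded by means of the $\chi_i$ and the decay just proved.

Second, we replace $F_x$ by its Taylor polynomial of degree $m=r^3$. To bound the cost, note that $e^{-z\cdot z_0-|z_0|^2/2}F_x(z_0+z)$ is regular for real $|z_0|\leq r$, by (\ref{berg}). The Taylor remainder on $|z|\leq r+4$ has supremum at most $2^{-m}e^{Cr^2}$ in $L^2$. So Lemma \ref{stab} applies on each of $O(r^n)$ unit balls. The new statistics are $O(m^n)$ by B\'ezout's theorem.

Write $f=\sum_\mu\xi_\mu z^\mu/\sqrt{\mu!}$. Apply Cauchy's inequality to (\ref{berg}) on the polydiscs of radii $\sqrt{\mu_i+1}$. By Stirling's formula, the covariance matrix of $(\xi_\mu)_{|\mu|\leq m}$ is
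$$\mathrm{Id}+\sum_{1\leq j<J}\hbar^jC_j+O(r^A\hbar^J),\qquad\|C_j\|\leq r^A.$$
The entry $(C_j)_{\mu\mu'}$ vanishes unless $|\mu|+|\mu'|\equiv j \pmod 2$. The Gaussian mean of a bounded function is smooth in the covariance matrix near $\mathrm{Id}$. By differentiating the density, one bounds each derivative by the supremum of the function times a power of the dimension. Our test functions are smooth in $\hbar$, with derivatives bounded by powers of $r$. Taylor's formula therefore gives
\begin{equation}\label{exp}
\Phi(\hbar)=\sum_{j<J}a_j(r)\hbar^j+O(r^A\hbar^J+e^{-cr}),
\end{equation}
where the $a_j(r)$ do not depend on $d$. The test functions and the expansion of the covariance are invariant under $(\hbar,z)\mapsto(-\hbar,-z)$. Hence $a_j(r)=0$ for odd $j$.

It remains to let $r$ grow. Put $b=\lceil e^{cr/J}\rceil$, and subtract (\ref{exp}) for $r$ and $r+1$ at the degrees $d=(ib)^2$, $1\leq i\leq J$. These degrees satisfy $r+1\leq(\log d)^2$ for large $r$. Inverting a fixed Vandermonde matrix gives
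$$|a_j(r+1)-a_j(r)|\leq Cr^Ab^{j-J}\qquad(j<J).$$
So each $a_j(r)$ converges exponentially fast. Taking $r=\lfloor(\log d)^2\rfloor$ in (\ref{exp}), with $J$ arbitrary, proves the expansion.

At $\hbar=0$ the covariance and $w_x$ are universal, and $\varphi$ is frozen at $\varphi(x)$. Thus $a_0(r)=\int_M\Gamma_{p,r}(\varphi)\dV$ for a universal homogeneous polynomial $\Gamma_{p,r}$. The case of constant $\varphi$ shows that $\Gamma_{p,r}$ has a limit $\Gamma_p$.

\subsection{The leading constant}\label{secconst}
Apply the Kac--Rice formula \cite[Theorem 6.2]{aw} to $G$, with $\theta\in[0,\pi)$. Since $(F^\theta,F_\theta)$ has the law of $(f,g)$, the density of critical points of $F_x$ at $0$ is
\begin{equation}\label{kr}
\pi\;\E|f(0)|\;\varrho\;\E\big[|\det\nabla^2g(0)|\;\big|\;g(0)=0,\ \nabla g(0)=0\big],
\end{equation}
where $\varrho$ is the density of $(g(0),\nabla g(0))$ at the origin. In the limit $d\to\infty$, the variables $f(0)$, $g(0)$, $\nabla g(0)$ are standard, and $\nabla^2g(0)/\sqrt2$ is an independent matrix with the law defining $e_\R(n)$. So (\ref{kr}) tends to
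$$\pi\sqrt{2/\pi}\,(2\pi)^{-(n+1)/2}\,2^{n/2}e_\R(n)=\pi^{-n/2}e_\R(n),$$
uniformly in $x$. As $\mathrm dz=(\pi d)^{n/2}\dV$ at $x$, we get $\Gamma_1(1,\dots,1)=e_\R(n)$.

\begin{oss}\label{const}
In Section 3.3 of the arXiv version of \cite{anc}, the substitution $\tilde c=\sqrt{1+|t|^2}\,c$ should produce the factor $(1+|t|^2)^{-(n+2)/2}$, where the exponent $-(n+1)/2$ is printed. With this change, that computation also gives $e_\R(n)$. As a check, for Kostlan polynomials on $\R\PP^1$ formula (\ref{kr}) gives exactly $\E\cN=\sqrt{2(d-1)}$, while $e_\R(1)=\sqrt{2/\pi}$ and $\Vol_h(\R\PP^1)=\sqrt\pi$.
\end{oss}

\subsection{Creation of critical points}\label{seccreate}
\begin{prop}\label{create}
There are $c_*,\rho_0>0$ with the following property. For each $x\in M$ there is a finite-dimensional space $E_x$ of pairs supported within distance $\rho_0$ of $x$ such that, if $s'$ is obtained from $s$ by resampling $W|_{E_x}$, then
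$$\PP\big(N(s)-N(s')=\lambda\big)\geq c_*$$
for every vector $\lambda$ in (\ref{gen}).
\end{prop}
\begin{proof}
Let $P$ be the $3$-jet of $F_x$ at $0$. Write $s=\sigma(P)+s^0$, where $\sigma(P)$ is the pair of least norm with jet $P$. Then $s^0$ is independent of $P$ and vanishes to order four at $x$. The covariance of $P$ has a nondegenerate limit, so (\ref{decay}) and Cauchy's inequality give
\begin{equation}\label{peak}
|\sigma(P)|\leq C|P|e^{-c\delta(x,\cdot)}.
\end{equation}
We first prove the statement when $s'$ is obtained by resampling $P$.

\emph{Near $x$.} Write $z=(z_1,z')$, and let $Q(z')$ be a nondegenerate quadratic form of index $j$. For $\lambda=\be_j+\be_{j+1}$ and $\lambda=\be_0+\be_n$ respectively, set
$$P_t=\big(1,\ z_1^3/3-tz_1+Q(z')\big),\qquad P_t=\big(z_1,\ t+z_1^2+\dots+z_n^2\big).$$
Fix $T$ such that the local pair $F^0$ of $s^0$ satisfies $\|F^0\|\leq T$ with probability at least $3/4$. On this event, consider $P_t+F^0$. For both models, the equation $G=0$ implies $z'=O(|z|^3)$ and $z_1^2=t+O(|z|^3)$ for small $z$. For the second model, this uses $\tan\theta=2z_1+O(|z|^3)$. So there is $\rho=\rho(T)>0$ such that every zero with $|z|\leq2\rho$ has $|z|^2\leq2|t|$.

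Put $z=\sqrt{|t|}\,y$ and let $t\to0^\pm$. In the first model, with $u=g/f$, the map $(|t|^{-1}\partial_{z_1}u,\,|t|^{-1/2}\partial_{z'}u)$ tends in $C^1$ to $(y_1^2\mp1,\nabla Q(y'))$. In the second, $(|t|^{-1/2}f,\,|t|^{-1}g)$ tends in $C^2$ to $(y_1,|y|^2\pm1)$. Hence, for small $t\neq0$, all the zeros with $|z|\leq2\rho$ are nondegenerate and lie in $|z|<\rho$. They contribute $\lambda$ to $N$ if $t>0$, and $0$ if $t<0$. By Montel's theorem, the same holds on fixed neighborhoods $O_\pm$ of $P_{\pm t}$, for all $\|F^0\|\leq T$.

\emph{Away from $x$.} At distance at least $\rho/2$ from $x$, the $2$-jet of $s^0$ has covariance bounded below. This follows from (\ref{decay}) at large distances and from (\ref{berg}) at bounded distances. So, for bounded deterministic $P$, the pair $\sigma(P)+s^0$ is regular on the balls of radius $\rho/10$ centered outside $\{|z|<\rho\}$, after dilation.

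Let $\psi$ be a Lipschitz function on $M$, equal to $0$ on $\{|z|\leq\rho\}$ and to $1$ outside $\{|z|\leq2\rho\}$. Sum Lemma \ref{stab} over a partition of unity and use (\ref{peak}). The values of $\nu(\psi)$ for two jets $P_+,P_-$ then differ by at most $C_\rho|P_+-P_-|^c$ in $L^1$. Choose $t$ and $O_\pm$ so small that this is less than $1/4$ for $P_\pm\in O_\pm$. Since $N$ has integer entries,
$$N(\sigma(P_+)+s^0)-N(\sigma(P_-)+s^0)=\lambda$$
with probability at least $1/2$. Finally, $P$ and its independent copy fall in $O_+\times O_-$ with probability bounded below.

\emph{Bounded support.} Take an orthonormal basis of the image of $\sigma$, restrict it to the ball of radius $\rho_0$, and orthonormalize. Let $E_x$ be the span. By (\ref{peak}), the basis has moved by $O(e^{-c\rho_0})$. Perform the two resamplings with the same new Gaussian variables. Both resulting pairs have the law of $s$. By (\ref{decay}) and (\ref{peak}), their local pairs at a site $i$ differ by $O(e^{-c(\rho_0+\delta(x,i))})$ in $L^2$. By Lemma \ref{stab}, they have the same $N$ outside an event of probability $Ce^{-c\rho_0}$. It suffices to take $\rho_0$ large.
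\end{proof}

\subsection{Nearly degenerate critical points}\label{secdeg}
We show that a small random perturbation of an arbitrary pair has few nearly degenerate critical points. Say that $s$ is \emph{$T$-tempered at $y$} if $|s|\leq T(1+\delta(y,\cdot))$ on $X$.

\begin{prop}\label{deg}
Let $y\in M$, $T\geq2$ and $\eta\geq1/T$. Let $s=s_0+\eta s_1$, where $s_0$ is any deterministic real pair and $s_1$ is standard Gaussian. Let $N_L$ be the number of critical points of $s$ within distance $T$ of $y$ at which $|D|\leq e^{-L}$. There are $c,C>0$, depending only on $(X,\cL,h)$, such that for $L\geq C\log T$ and $k\geq1$,
$$\PP\big(N_L\geq k,\ s\text{ is $T$-tempered at }y\big)\leq e^{-cLk}.$$
\end{prop}
\begin{proof}
Let $\mathcal Z$ be the set of these points at which $|D|>e^{-2L}$. It is enough to prove the bound for $|\mathcal Z|$ and all real $k>0$. Indeed, we can then sum it over the levels $2^jL$ with the thresholds $k/(2(j+1)^2)$.

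Put $\gamma=1/(20(n+2)^2)$. By the choice of $C$, constants and fixed powers of $T$ are at most $e^{\gamma L}$. In the first two steps $s$ is a fixed tempered pair.

\emph{Step 1: interpolation on $\mathcal Z$.} The holomorphic section $\varpi=\alpha\nabla\beta-\beta\nabla\alpha$ of $T^*X\otimes\cL^{2d}$ satisfies
$$|\varpi|\leq CT^2(1+\delta(y,\cdot))^2,\qquad i\partial\bar\partial\log|\varpi|^2\geq-Cd\,\omega.$$
At $x\in\mathcal Z$ it vanishes, and its derivative $F^\theta\nabla^2F_\theta$ has an inverse of norm at most $e^{3L}$. So $|\varpi|\geq e^{-4L}\delta(x,\cdot)$ on the ball of radius $e^{-4L}$ around $x$. In particular $|\mathcal Z|\leq e^{(4n+1)L}$.

Choose a smooth function $w$ comparable to $(1+\delta(y,\cdot))^{4n}$ whose logarithm has bounded second derivatives. Put $m=\lfloor d/4\rfloor$. For a large fixed integer $p$, the metric of $\cL^{pm}\otimes K_X^{-1}$ multiplied by $w|\varpi|^{-2n}$ has curvature at least $\pi d\,\omega$. Let $\sigma$ be the local frame of $\cL^{pm}$ at $x$, multiplied by a cutoff at scale $e^{-4L}$ supported in the above ball. The H\"ormander--Demailly theorem \cite{dem} gives $u$ with $\bar\partial u=\bar\partial\sigma$ and
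$$\int|u|^2w|\varpi|^{-2n}\mathrm dv\leq C\int|\bar\partial\sigma|^2w|\varpi|^{-2n}\mathrm dv.$$
The weight is not integrable near a zero of $\varpi$, so $u$ vanishes on $\mathcal Z$. The weight is also at least $cT^{-4n}$ everywhere. Thus $\sigma_x=\sigma-u$ is holomorphic, $|\sigma_x(x)|=1$, and $\sigma_x$ vanishes on $\mathcal Z\setminus\{x\}$. Its $L^2$ norm is at most $e^{C_0L}$, where $C_0\geq4n+2$ depends only on $n$. We fix $p$ with $p\gamma>3C_0$.

\emph{Step 2: a tensor power argument.} Let $v_x\in H^0(X;\cL^m)$ be the reproducing kernel at $x$, normalized to have norm one. We claim that for every subspace $E$,
\begin{equation}\label{lech}
\operatorname{dist}(v_x,E)\leq e^{-\gamma L}\ \text{ for all }x\in\mathcal Z\quad\Longrightarrow\quad\dim E\geq c|\mathcal Z|.
\end{equation}
This plays the role of Lech's inequality between multiplicity and colength \cite{lech}.

View $H^0(X;\cL^m)^{\otimes p}$ as a space of sections on $X^p$. By \cite[Theorem 1.1]{fin}, sections of the $m$-th power of a positive bundle extend from a submanifold of codimension $e$ with $L^2$ operator norm $O(m^{-e/2})$, for fixed volume forms. With our measure $\mathrm dv$, extension from the diagonal of $X^p$ therefore has bounded norm. This has two consequences.

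First, pairing with the extensions of the $\sigma_x$ gives
$$\sum|c_x|\leq e^{2C_0L}\|\Psi\|\qquad\text{for }\Psi=\sum_{x\in\mathcal Z}c_xv_x^{\otimes p}.$$
So the orthogonal projection $P_{\mathcal Z}$ onto the space of these $\Psi$ has rank $|\mathcal Z|$. Second, each element of the span of all the $v_x^{\otimes p}$, $x\in X$, is the least extension of its restriction to the diagonal. Hence $P_{\mathcal Z}\leq C\int_X(v_xv_x^*)^{\otimes p}\,\mathrm dv(x)$.

Let $P$ be the projection onto $E$, and let $P_i$ be $P$ acting on the $i$-th factor. Then
$$\tr(P_{\mathcal Z}P_i)\leq C\int_X\|Pv_x\|^2\mathrm dv(x)\leq C\dim E.$$
For $\Psi$ as above, $\|(1-P)^{\otimes p}\Psi\|\leq e^{-p\gamma L}\sum|c_x|\leq\frac12\|\Psi\|$. Since $\sum_iP_i\geq1-(1-P)^{\otimes p}$, we get $\sum_i\tr(P_{\mathcal Z}P_i)\geq\frac34|\mathcal Z|$. This proves (\ref{lech}).

\emph{Step 3: a union bound.} Fix a net of mesh $e^{-L}$ in $\{x\in M:\delta(y,x)\leq T\}\times\R/2\pi\Z$ with at most $e^{(n+1+\gamma)L}$ points. Round each point of $\mathcal Z$, together with its angle, to the net. At a rounded point, $|G|,|D|\leq e^{(\gamma-1)L}$. Rounding moves $v_x$ by $O(e^{-L})$, up to sign.

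Suppose $|\mathcal Z|\geq k$. By (\ref{lech}), a greedy choice gives $l=\lceil ck\rceil$ rounded points $(x_i,\theta_i)$ such that each $v_{x_i}$ is at distance at least $\frac12e^{-\gamma L}$ from the span of the preceding ones.

Fix a deterministic sequence in the net with this last property. For each $i$ there is a real unit section $\sigma$ of $\cL^m$ which vanishes at $x_1,\dots,x_{i-1}$ and has $|\sigma(x_i)|\geq ce^{-\gamma L}$. The sections $\sigma^3\sigma'$, with $\sigma'\in\R H^0(X;\cL^{d-3m})$, have zero $2$-jet at the preceding points. They realize any unit $2$-jet at $x_i$ with norm at most $Ce^{5\gamma L}$. So, given the preceding $2$-jets of $s$, its $2$-jet at $x_i$ has covariance at least $e^{-14\gamma L}\mathrm{Id}$. Apply (\ref{small}) successively and sum over the sequences. The result is at most
$$\Big(C\exp\Big(9(n+2)\gamma L-\frac L{n+1}\Big)\Big)^{l}\leq e^{-Ll/(2n+2)}.\qedhere$$
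\end{proof}

\subsection{Decomposition into scales}\label{secscale}
Fix $\ell$ as in Theorem \ref{loc}. Let $r_0$ be a large constant, independent of $d$, and put $r_{j+1}=r_j^{3/2}$. In this section, $c$ and $C$ do not depend on $r_0$. Write
$$W=\sum_{j\geq0}\eta_jW_j,\qquad\eta_j=e^{-r_{j-1}}\ \ (j\geq1),\qquad\sum_j\eta_j^2=1,$$
where the $W_j$ are independent white noises and $\eta_0>0$. Define $F_i^j$ like $F_i^{(r_j)}$, but using only $\sum_{k\leq j}\eta_kW_k$. By (\ref{range}), $\E\|F_i-F_i^j\|^2\leq Ce^{-4c_1r_j}$. Set
$$T_j=e^{c_1r_j/(2A_0)},\qquad Y_i^j=\ell\big(\nu^{T_j}_{F_i^j}(\chi_i)\big),\qquad Y_i^{-1}=0,\qquad Z_j=\sum_iY_i^j.$$
Then $|Y_i^j|\leq Cr_j^n$. For fixed $d$, the $Z_j$ are uniformly bounded and tend to $Z$ in probability.

Let $I_j$ be a maximal $r_j$-separated subset of $I$, and assign to each site a nearest point of $I_j$. A \emph{block} of level $j$ is a pair $b=(y,j)$ with center $y\in I_j$. Let $\Delta_b$ be the sum of $Y_i^j-Y_i^{j-1}$ over the sites assigned to $y$. Then $|\Delta_b|\leq Cr_j^{2n}$. Moreover $\Delta_b$ depends only on $W_0,\dots,W_j$ in the cells of the \emph{domain} $D_b=\{i\in I:\delta(i,y)\leq2r_j\}$. We say that $b$ meets a set if $D_b$ does.

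We now represent $e^{a\cdot\Delta_b}$ by a weight which usually equals one. Put $\varepsilon_j=e^{-3\sqrt{r_j}}$, and call $b$ \emph{large} if $j\geq1$ and $|\Delta_b|>\varepsilon_j$. Choose $a_0=a_0(r_0)\leq1$ such that $a_0|\Delta_b|\leq\varepsilon_0$ at level $0$, and let $|a|\leq a_0$. Take independent uniform variables $U_b\in[0,1]$ and set
$$w_b=\begin{cases}e^{a\cdot\Delta_b}&\text{if $b$ is large},\\[2pt] 1+\dfrac{e^{a\cdot\Delta_b}-1}{4\varepsilon_j}\,1_{\{U_b\leq4\varepsilon_j\}}&\text{otherwise}.\end{cases}$$
In the second case $\frac12\leq w_b\leq\frac32$. In both cases the mean of $w_b$ over $U_b$ is $e^{a\cdot\Delta_b}$. Call $b$ \emph{active} if it is large or $U_b\leq4\varepsilon_j$. Put $H_b=1+|\log w_b|$ if $b$ is active, and $H_b=0$ otherwise.

For a finite set $S$ of blocks, let $\PP_S$ be the probability with density proportional to $\prod_{b\in S}w_b$. If $S_J$ is the set of blocks of level at most $J$, then under $\PP_{S_J}$ the noises are tilted by $e^{a\cdot Z_J}$.

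For $b$ of level $j$, let $\Theta_b$ be the mean of $e^{\sqrt{r_j}H_b}$ over $W_{j-1}$ and $U_b$, the other variables being fixed. At level $0$, the mean is over $U_b$ only.

\begin{lemm}\label{fresh}
We have $\PP(\Theta_b>3)\leq\exp(-e^{\sqrt{r_j}})$.
\end{lemm}
\begin{proof}
The case where $b$ is not large contributes at most $1+4\varepsilon_je^{2\sqrt{r_j}}\leq\frac32$ to $\Theta_b$. This settles $j=0$.

Let $j\geq1$ and $T=e^{\sqrt{r_j}}$. Let $\Omega$ be the event that $s$ is $T$-tempered at the center of $b$ and that $\|F_i-F_i^k\|\leq e^{-c_1r_k}$ for $i\in D_b$ and $k\in\{j-1,j\}$. A centered Gaussian vector $\Xi$ in a Banach space satisfies $\PP(\|\Xi\|>t)\leq4\exp(-t^2/(8\E\|\Xi\|^2))$. A union bound over unit balls gives $\PP(\Omega^c)\leq e^{-2T}$.

On $\Omega$ we have $\|F_i\|\leq T_{j-1}/2$ for $i\in D_b$. By Lemma \ref{det}, replacing $F_i^k$ by $F_i$ changes $Y_i^k$ by $O(e^{-c_1r_k/2})$. Hence
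$$|\Delta_b|\leq CN_L+\varepsilon_j,\qquad L=\tfrac12\log T_{j-1}=cr_j^{2/3}.$$
Proposition \ref{deg} applies conditionally on the noises other than $W_{j-1}$, since $\eta_{j-1}\geq\exp(-r_j^{4/9})\geq1/T$. So the case where $\Omega$ holds and $b$ is large contributes at most $\sum_{k\geq1}e^{C\sqrt{r_j}k-cLk}\leq\frac12$ to $\Theta_b$. The contribution of $\Omega^c$ has mean at most $\exp(Cr_j^{2n+1}-2T)\leq e^{-T}$. Markov's inequality concludes.
\end{proof}

The next lemma transfers this to the measures $\PP_S$, by an induction modelled on the Lov\'asz local lemma \cite{el}. Put $p_j=e^{-\sqrt{r_j}/5}$, and $p_b=p_j$ for $b$ of level $j$.

\begin{lemm}\label{lll}
Let $S$ and $\cA$ be finite sets of blocks.
\begin{enumerate}
\item If the blocks of $\cA$ have level $j$ and disjoint domains, then $\E_S\prod_{b\in\cA}(e^{\sqrt{r_j}H_b/4}-1)\leq p_j^{|\cA|}$. In particular, they are all active with $\PP_S$-probability at most $p_j^{|\cA|}$.
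\item In general, $\E_S\exp(2\sum_\cA H_b)\leq\exp(\sum_\cA p_b)$.
\item If $\cA\cap S=\emptyset$, the density of $\PP_{S\cup\cA}$ has norm at most $\exp(\sum_\cA p_b)$ in $L^2(\PP_S)$. The total variation distance between the two measures is at most $C\sum_\cA p_b$.
\end{enumerate}
\end{lemm}
\begin{proof}
For a given $S$, (1) implies (2). Indeed, split the blocks of level $j$ into $C$ classes with disjoint domains. Apply H\"older's inequality with the exponent $C2^{j+1}\leq\sqrt{r_j}/8$ for each class, and expand the products. Next, (2) implies (3), since $e^{-H}\leq\prod_\cA w_b\leq e^H$ with $H=\sum_\cA H_b$, and $1/\E_Se^{-H}\leq\E_Se^H$.

We prove (1) by induction on $|S|$. Put $g_b=e^{\sqrt{r_j}H_b/4}-1$. Since $H_b=0$ or $H_b\geq1$, we have $g_b^2\leq e^{-\sqrt{r_j}/2}e^{\sqrt{r_j}H_b}$. The product $\prod_\cA g_b$ is the sum, over the partitions $\cA=\cA'\sqcup\cA''$, of
$$g=\prod_{\cA'}g_b1_{\{\Theta_b\leq3\}}\prod_{\cA''}g_b1_{\{\Theta_b>3\}}.$$
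Obtain $S'$ from $S$ by two removals: first the blocks of level at least $j-1$ which meet a domain of $\cA$, then all remaining blocks which meet a domain of $\cA''$.

The weights of $S'$ involve no variable in the domains of $\cA''$. They involve neither $U_b$ for $b\in\cA'$ nor $W_{j-1}$ in the domains of $\cA'$. Integrating these variables first and using Lemma \ref{fresh}, we get
$$\E_{S'}g^2\leq\big(3e^{-\sqrt{r_j}/2}\big)^{|\cA'|}\exp\big((r_j^C-e^{\sqrt{r_j}})|\cA''|\big).$$
The blocks of the first removal have $\sum p_b\leq|\cA|\log2$, since $r_0$ is large. Those of the second have $\sum H_b\leq r_j^C|\cA''|$ surely. So the density of $\PP_S$ has norm at most $2^{|\cA|}\exp(2r_j^C|\cA''|)$ in $L^2(\PP_{S'})$. This follows from the induction hypothesis if $S'\neq S$, and is trivial otherwise. By Cauchy--Schwarz and summation over the partitions,
$$\E_S\prod_\cA g_b\leq\big(5e^{-\sqrt{r_j}/4}\big)^{|\cA|}\leq p_j^{|\cA|}.\qedhere$$
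\end{proof}

\subsection{Mixing of the tilted measure}\label{secmix}
Let the variable $\xi_i$ at a site $i$ consist of the restrictions of all the $W_j$ to $X_i$, and of the $U_b$ with center $i$. Under $\PP$ the $\xi_i$ are independent.

\begin{prop}\label{mix}
Let $\Phi$ be a function of the variables in a set $B$ of sites, and $\Psi$ a function of those at distance at least $\rho\geq1$ from $B$. Assume $|\Phi|,|\Psi|\leq1$. Then for every $A$, uniformly in $d$, $S$ and $|a|\leq a_0$,
$$|\Cov_S(\Phi,\Psi)|\leq C(A,r_0)\,|B|\,\rho^{-A}.$$
\end{prop}
\begin{proof}
We exchange clusters between two independent copies, an idea used by van den Berg \cite{vdb} for Markov fields, and we build the clusters scale by scale. Let $(\xi,\xi')$ be two configurations. For $O\subset I$, the \emph{swap on $O$} exchanges $\xi_i$ and $\xi_i'$ for $i\in O$.

\emph{Step 1: clusters.} We define partitions $\cC_j$ of $I$ into clusters, starting with the partition $\cC_{-1}$ into singletons. Label each cluster of $\cC_{j-1}$ by the point of $I_j$ assigned to its first site. A \emph{$j$-atom} is the union of the clusters with a given label. A block of level $j$ is \emph{open} if it is active in the first copy after the swap on some union of $j$-atoms. We obtain $\cC_j$ from the $j$-atoms by merging, for each open block of level $j$, all the atoms which it meets.

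The swap on a union of clusters of $\cC_j$ preserves $\cC_0,\dots,\cC_j$. Indeed, if it preserves $\cC_{k-1}$ with $k\leq j$, then it preserves the $k$-atoms. It preserves the open blocks of level $k$ because the swaps on unions of $k$-atoms form a group. So it preserves $\cC_k$.

This swap also preserves $w_b(\xi)w_b(\xi')$ for every $b$ of level at most $j$. If $b$ is open, its domain lies in one cluster. Otherwise both weights equal $1$ before and after the swap.

We shall use the following consequence. Fix $O\subset I$ and a rule which selects a union of clusters from the partition $\cC_{j-1}$. Swap on this union if it lies in $O$, and do nothing otherwise. This map is an involution which preserves $\PP\otimes\PP$, and
\begin{equation}\label{inv}
\text{it preserves $\PP_S\otimes\PP_S$ whenever no block of $S$ of level $\geq j$ meets $O$.}
\end{equation}

\emph{Step 2: defects.} Call a site $y$ \emph{$j$-bad} if some cluster of $\cC_{j-1}$ within distance $10r_j$ of $y$ has diameter greater than $r_j$. No site is $0$-bad. A \emph{defect} is an open block $(y,j)$ whose center is not $j$-bad. The atoms met by a defect have labels within $4r_j$ of $y$, and every atom with such a label lies within $6r_j$ of $y$.

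Let $\cA$ be a family of blocks of level $j$ with $20r_j$-separated centers. We claim that for every $S$,
\begin{equation}\label{defect}
(\PP_S\otimes\PP_S)(\text{all blocks of $\cA$ are defects})\leq(Cp_j)^{|\cA|/2}.
\end{equation}
Let $O$ be the $6r_j$-neighborhood of the centers. On this event, there is a set of labels within $4r_j$ of the centers whose atoms lie in $O$ and whose swap makes all the blocks of $\cA$ active in the first copy. There are at most $C^{|\cA|}$ sets of labels to consider. Remove from $S$ the blocks of level at least $j$ which meet $O$. For the resulting measure, (\ref{inv}) and Lemma \ref{lll}(1) bound the probability by $(Cp_j)^{|\cA|}$. Lemma \ref{lll}(3) and Cauchy--Schwarz then give (\ref{defect}).

\emph{Step 3: bad sites are rare.} Let $y$ be $(j+1)$-bad, because of a cluster $\mathcal K\in\cC_j$. Every site $i\in\mathcal K$ is within $6r_j$ of a point of $I_j$ which is $j$-bad or is the center of a defect of level $j$. Otherwise the $j$-atom of $i$ would lie within $4r_j$ of $i$ and would meet no open block of level $j$. It would then equal $\mathcal K$, which is too large.

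By construction, $\mathcal K$ is connected by steps of length at most $4r_j$. So we can find two such points of $I_j$ within $11r_{j+1}$ of $y$ and at least $100r_j$ apart.

Starting from a $j$-bad site and repeating this at every bad point, we get a binary tree whose leaves are defects. The descendants of a vertex of level $k$ lie within $12r_k$ of it. Hence the vertices of level $k$ are $20r_k$-separated. The sum of $2^{k-j}$ over the leaves, where $k$ is the level of the leaf, equals $1$. So some level $k<j$ carries at least $2^{j-k}/(2(k+1)^2)$ leaves. The number of possibilities for the tree down to level $k$, with its leaves marked, is at most
$$\prod_{m=k}^{j-1}(Cr_{m+1}^n)^{2^{j-m}}\leq\exp(C2^{j-k}\log r_k),$$
because $\log r_m=(3/2)^{m-k}\log r_k$. By (\ref{defect}), for large $r_0$ and every $S$,
\begin{equation}\label{bad}
(\PP_S\otimes\PP_S)(y\text{ is $j$-bad})\leq\sum_{k<j}\exp\big(-2^{j-k}r_k^{1/3}\big)\leq e^{-2^j}.
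\end{equation}

\emph{Step 4: conclusion.} We may assume $2r_j\leq\rho<2r_{j+1}$ for some $j$. Let $O$ be the $r_j$-neighborhood of $B$. Remove from $S$ the blocks of level at least $j$ which meet $O$. This changes the measure by at most $C|B|p_j$ in total variation.

Apply (\ref{inv}) to the union of the clusters of $\cC_{j-1}$ which meet $B$. If no site of $B$ is $j$-bad, this union lies in $O$, and the swap turns $\Phi(\xi)\Psi(\xi)$ into $\Phi(\xi')\Psi(\xi)$. By (\ref{bad}),
$$|\Cov_S(\Phi,\Psi)|\leq C|B|\big(p_j+e^{-2^j}\big).$$
Since $\log r_{j+1}=(3/2)^{j+1}\log r_0$, the last factor decays faster than every power of $\rho$.
\end{proof}

\subsection{End of the proofs of Theorems \ref{num}, \ref{cum} and \ref{loc}}\label{secend}
Let $\PP^a$ be the probability tilted by $e^{a\cdot Z}$. Fix $0<\varepsilon<1/(4n)$, put $\rho=d^\varepsilon$, and choose $J$ with $r_J\leq\rho<r_{J+1}$. Write $S=S_J$.

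The sums of $p_b$ and of $\varepsilon_j$ over all blocks of levels $j>J$ are $O(d^{-\infty})$. Apply Lemma \ref{lll} to $S_{J'}$ and let $J'\to\infty$. Since $Z$ and $Z_J$ are bounded by a power of $d$, we find that $Z$ under $\PP^a$ and $Z_J$ under $\PP_S$ have the same mean, covariance and characteristic function, up to $O(d^{-\infty})$.

\begin{lemm}\label{char}
If $r_0$ is large enough, independently of $\varepsilon$, then for $|a|\leq a_0$ and $t\in[-\pi,\pi]^q$,
\begin{align}
|\E^ae^{it\cdot Z}|&\leq\exp(-c|t|^2V\rho^{-n})+O(d^{-\infty}),\label{far}\\
\big|\E^ae^{it\cdot(Z-\nabla K(a))}-e^{-t\cdot\nabla^2K(a)t/2}\big|&\leq\rho^A\big(|t|^2\sqrt V+|t|^3V\big)+O(d^{-\infty}),\label{near}
\end{align}
where $A$ depends only on $n$.
\end{lemm}
\begin{proof}
We may work with $Z_J$ under $\PP_S$. For (\ref{far}) we use conditioning, as in \cite{dt}.

Fix $x\in M$, and let a prime denote the result of resampling $W|_{E_x}$ according to its conditional law given all the other variables. In this paragraph and the next, $o(1)$ refers to $r_0\to\infty$. Let $\Delta$ be the sum of $\Delta_b-\Delta_b'$ over the blocks of level $0$. It involves only sites within $5r_0$ of $x$. Suppose that no block of a set $S'$ meets these sites. Then the law of $\Delta$ under $\PP_{S'}$ does not depend on $S'$. At each level, at most $C$ blocks are affected by the resampling. By Lemma \ref{lll}(1), outside an event of probability $o(1)$ we have $|Z_j-Z_j'-\Delta|=o(1)$ for all $j$.

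Take first $S'=\emptyset$ and $j\to\infty$. By Proposition \ref{create}, for each $\lambda$ in (\ref{gen}), the vector $\Delta$ is within $o(1)$ of $\ell(\lambda)$ with probability at least $c_*-o(1)$. Take next for $S'$ the set $S$ without the blocks which meet these sites. The measures $\PP_{S'}$ and $\PP_S$ are at total variation distance $o(1)$. The two joint laws of a configuration and its resampling are at most three times as far apart. So, under $\PP_S$, the vector $Z_J-Z_J'$ is within $o(1)$ of $\ell(\lambda)$ with probability at least $c_*/2$.

The vectors $\ell(\lambda)$ generate $\Z^q$, so one of them satisfies $\operatorname{dist}(t\cdot\ell(\lambda),2\pi\Z)\geq c|t|$. We can now fix $r_0$ so large that
$$\E_S\cos\big(t\cdot(Z_J-Z_J')\big)\leq1-c|t|^2.$$
Choose at least $cV\rho^{-n}$ points $x_l\in M$ which are $20\rho$-separated, and condition on everything except the $W|_{E_{x_l}}$. No block of $S$ involves two of these vectors. So the modulus of the conditional characteristic function is a product $\prod\phi_l$, where $\phi_l\in[0,1]$ depends only on the sites within $5\rho$ of $x_l$. The last inequality says that $\E_S\phi_l^2\leq1-c|t|^2$. By Proposition \ref{mix}, $\E_S\prod\phi_l=\prod\E_S\phi_l+O(d^{-\infty})$. This gives (\ref{far}).

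For (\ref{near}) we follow Tikhomirov \cite{tik}. Fix a unit vector $v$, and put $y_i=v\cdot(Y_i^J-\E_SY_i^J)=O(\rho^n)$. Let $\Sigma=\sum y_i$, let $\Sigma_i$ be the sum over the sites within $3\rho$ of $i$, and let $Q=\sum y_i\Sigma_i$. By Proposition \ref{mix}, $\E_SQ=\E_S\Sigma^2+O(d^{-\infty})$ and $\Var_SQ\leq\rho^AV$. The same proposition shows that $\phi(u)=\E_Se^{iu\Sigma}$ satisfies
\begin{align*}
\phi'(u)&=i\sum_{k\in I}\E_S\big[y_ke^{iu\Sigma}(1-e^{-iu\Sigma_k})\big]+O(d^{-\infty})\\
&=-u\,\E_S[\Sigma^2]\,\phi(u)+O\big(\rho^A(|u|\sqrt V+u^2V)\big)+O(d^{-\infty}).
\end{align*}
Integrating this equation gives (\ref{near}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cum}]
Only the positivity of $\Gamma_2$ is left. Take $\ell$ injective on $\Lambda$, and $a=0$. We have $|\E e^{it\cdot Z}|\geq1-\frac12\Var(t\cdot Z)$. With $|t|^2=\rho^n/V$, (\ref{far}) shows that the covariance matrix of $Z$ is at least $cV\rho^{-n}$.

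If $v$ is not orthogonal to $\Lambda$, then $v\cdot N$ is a nonzero linear form in $Z$ plus a constant. Hence $\Var(v\cdot N)\geq cVd^{-1/4}$. If $\Gamma_2(v)$ vanished, this variance would be $O(V/d)$ by Section \ref{seccum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Consider blocks $b_1,\dots,b_p$. Let $j$ be their highest level and $R$ the diameter of the set of their centers. Under any $\PP_{S_{J'}}$, Lemma \ref{lll}(1) gives $\|\Delta_b\|_{L^p}=O(r_k^{-A})$ for $b$ of level $k$ and every $A$. So the joint cumulant of the $\Delta_{b_i}$ is $O(r_j^{-A})$. If $R\geq10pr_j$, the domains split into two groups at distance at least $R/(2p)$, and Proposition \ref{mix} shows that the cumulant is $O(R^{-A})$. In all cases it is $O((r_j+R)^{-A})$ for every $A$.

Summing over the blocks, we see that the cumulants of order $p$ of $Z_{J'}$ under $\PP_{S_{J'}}$ are $O(V)$, uniformly in $J'$. Letting $J'\to\infty$, each derivative of $K$ is $O(V)$ on $|a|\leq a_0$.

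By Theorem \ref{cum}, $\nabla^2K(0)\geq cV$. After decreasing $a_0$ and $c$, the bound on the third derivatives gives $\nabla^2K(a)\geq cV$ for $|a|\leq a_0$. So $\nabla K$ is injective on this ball, and its image contains a ball of radius $cV$ around $\E Z$. If $k\in\ell(\Lambda_d)$ and $\nabla K(a)=k$, then $Z-k\in\Z^q$ almost surely, and
$$\PP(Z=k)=e^{K(a)-a\cdot k}\,\PP^a(Z=k)=\frac{e^{K(a)-a\cdot k}}{(2\pi)^q}\int_{[-\pi,\pi]^q}\E^ae^{it\cdot(Z-k)}\,\mathrm dt.$$
By (\ref{far}), the region $|t|\geq\rho^n/\sqrt V$ contributes $O(d^{-\infty})$ to the integral. By (\ref{near}), the rest contributes
$$(2\pi)^{q/2}\big(\det\nabla^2K(a)\big)^{-1/2}+O\big(\rho^AV^{-(q+1)/2}\big),$$
where $A$ depends only on $n$. Since $\rho=d^\varepsilon$ and $\varepsilon$ is arbitrarily small, the theorem follows.
\end{proof}

Theorem \ref{num} is the case $\varphi=(1,\dots,1)$ of Theorem \ref{cum}, together with the case $\ell(k)=\frac12\sum k_j$ of Theorem \ref{loc}. For Corollary \ref{gauss}, Taylor's formula gives $K_d''(a)=\Var\cN+O(|k-\E\cN|)$ and
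$$K_d(a)-ak=-\frac{(k-\E\cN)^2}{2\Var\cN}+O\big(d^{-n}|k-\E\cN|^3\big).$$
The last error tends to zero when $|k-\E\cN|=o(d^{n/3})$.\qed

\end{document}
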